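\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Min}{Min}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Strongly regular elements in $\tilde A_2$-buildings]
{Strongly regular elements and the Tits alternative for
$\tilde A_2$-buildings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Bars, L\'ecureux and Schillewaert showed that a random element of a countable group acting non-elementarily on an $\mathbb R$-building of type $\tilde A_2$ is strongly regular hyperbolic, and deduced a Tits alternative. We give a short proof of both results from the basic properties of affine buildings, without boundary theory or ergodic theory. The random walk is not required to be symmetric or to have any moment.
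\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tits \cite{Tits}, a finitely generated linear group which is not virtually solvable contains a non-abelian free group. Dichotomies of this kind are expected for groups acting on spaces of non-positive curvature. In dimension $2$ they were established by Ballmann and Brin for geometric actions on Euclidean buildings \cite{BB}, and by Osajda and Przytycki for actions on $\CAT(0)$ complexes with cell stabilizers of bounded order \cite{OP}. Two-dimensional buildings need not come from algebraic groups, so linear methods do not apply to them.

Le Bars, L\'ecureux and Schillewaert treated buildings of type $\tilde A_2$ with no assumption on stabilizers. Here and below, buildings may be non-discrete, non-separable and metrically incomplete. An action by automorphisms on a building $X$ is \emph{non-elementary} if its orbits in $X$ are unbounded and its orbits in the visual boundary $\partial_\infty X$ are infinite.

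\begin{thmi}[{\cite[Theorem 1]{LLS}}]\label{thm:tits}
If a countable group $G$ acts non-elementarily on a building of type $\tilde A_2$, then $G$ has a free subgroup of rank $2$.
\end{thmi}

They derive this from their main theorem, which is about random walks. A probability measure $\mu$ on $G$ is \emph{admissible} if $\supp\mu$ generates $G$ as a semigroup. The \emph{$\mu$-random walk} is $Z_n=g_1\cdots g_n$, where the $g_i$ are independent of law $\mu$. A hyperbolic automorphism $g$ is \emph{strongly regular} if the union $\Min(g)$ of its axes is an apartment and the axes cross every wall of that apartment (see \cite{CC}). Our purpose is to give a simple proof of their main theorem, in the following form.

\begin{thmi}\label{thm:main}
Suppose that a countable group $G$ acts non-elementarily, by type-preserving automorphisms, on a building $X$ of type $\tilde A_2$. For every admissible probability measure $\mu$ on $G$, the $\mu$-random walk satisfies
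\[
\lim_{n\to\infty}\PP\big(Z_n\text{ is strongly regular hyperbolic}\big)=1 .
\]
\end{thmi}

This is \cite[Theorem 4]{LLS} with two hypotheses removed: there, $\mu$ is symmetric and has finite second moment. The same proof produces free groups, so that Theorem~\ref{thm:tits} needs no separate ping-pong argument.

\begin{thmi}\label{thm:free}
In the setting of Theorem~\ref{thm:main}, let $Z_n^{1},\dots,Z_n^{k}$ be independent $\mu$-random walks. With probability tending to $1$, these $k$ elements are a basis of a free group whose non-trivial elements are all strongly regular hyperbolic.
\end{thmi}

The proof in \cite{LLS} first reduces to a complete separable space. It then combines a theorem of Furstenberg and Kifer \cite{FK} with the results of Le Bars \cite{LB}: uniqueness of the stationary measure on chambers at infinity, almost sure opposition, and convergence of the walk to a regular boundary point. Those results rest in turn on the boundary maps of \cite{BDL}, on measurable fields of panel trees, and on the multiplicative ergodic theorem of \cite{KM}. More recently, Schillewaert \cite[Corollary 5.9]{Sch} obtained the weaker conclusion that $Z_n$ is hyperbolic with high probability for buildings of any finite rank without Euclidean factor, again for symmetric measures with finite second moment.

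We use none of these results. The boundary of $X$ is a projective plane, and our main estimate says that $Z_m$ is unlikely to move a given point of this plane close to a given line. It follows that the cancellation between two independent pieces of the walk is bounded in probability, and then that a long piece moves the base point far from all walls. Finally we cut $Z_n$ into halves $u$ and $v$. Since $u$ and $v$ are independent, there is little cancellation in either $uv$ or $vu$, and this yields a regular axis.

Several ideas are borrowed. Passing from non-concentration to contraction is the classical approach to random matrix products \cite{Fur,GR}. Lemma~\ref{lem:same} is a quantitative form of Furstenberg's maximum principle, and Proposition~\ref{prop:incidence} uses the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Our measure of proximity at infinity is a version of the valuations of Struyve and Van Maldeghem \cite{SVM}. Straightening a broken path through its midpoints is a device of Kapovich, Leeb and Porti \cite{KLP}, and the last step of Proposition~\ref{prop:criterion} repeats the short argument of \cite[Lemma 4.1]{LLS}. Cutting a walk into halves is familiar from Aoun \cite{Aoun} and Maher--Tiozzo \cite{MT}, who prove analogues of Theorem~\ref{thm:free} for linear groups and for actions on hyperbolic spaces. P\'eneau \cite{Pen} studies cancellation in matrix products without moment assumptions.

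\begin{rem}
Our estimates hold in probability, which is what the three theorems require. We do not recover the almost sure statements about trajectories in \cite{LB,LLS}. Nor do we use or revisit the results of \cite{LLS} on fixed points, wandering actions and semi-simplicity.
\end{rem}

\section{Affine buildings}

\subsection{Sectors and residues}

Let $(X,d)$ be an affine building of type $\tilde A_2$ in the sense of Parreau \cite{Par}, with its maximal system of apartments, as in \cite{LLS}. We regard every point as special, see \cite[Lemma 3.5]{SST}. We use the following standard facts.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The space $X$ is $\CAT(0)$, and $\partial_\infty X$ is the realization of a spherical building $X^\infty$ of type $A_2$. For $x\in X$ and a chamber $C$ of $X^\infty$ there is a unique sector $Q(x,C)$ based at $x$ with boundary $C$. Every segment or ray issuing from $x$ lies in one of these sectors. Two opposite chambers lie in the boundary of a unique apartment. See \cite[Propri\'et\'e 1.7, Corollaires 1.9 and 2.19]{Par}.
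\item\label{B2} The germs of sectors based at $x$ are the chambers of a spherical building $\Sigma_x$ of type $A_2$, whose metric is the angle at $x$. Taking germs is a type-preserving morphism $X^\infty\to\Sigma_x$. See \cite[Corollaire 1.11]{Par}.
\item\label{B3} Given two sectors based at $x$, some apartment contains the first one and the germ of the second. If their germs are opposite, some apartment contains both sectors. See \cite[Propositions 1.15 and 1.12]{Par}.
\end{enumerate}

A spherical building of type $A_2$ is a possibly degenerate projective plane: two distinct vertices of the same type are incident with exactly one common vertex. Two vertices of the same type make an angle $0$ or $2\pi/3$. Two vertices of different types make an angle $\pi/3$ if they are incident, and $\pi$ otherwise. From now on \emph{vertex} means vertex of $X^\infty$, and the image of a vertex in $\Sigma_x$ is its \emph{direction} at $x$. We write $\cP$ and $\cL$ for the two types of vertices, the points and the lines of the plane at infinity.

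For a vertex $v$ and $t\ge0$, let $x+tv$ be the point at distance $t$ from $x$ on the ray $[x,v)$. If $p\in\cP$ and $\ell\in\cL$ are incident, then $Q(x,\{p,\ell\})$ consists of the points
\[
y=(x+ap)+b\ell=(x+b\ell)+ap,\qquad a,b\ge0 .
\]
The numbers $a=a(x,y)$ and $b=b(x,y)$ are the coordinates of the \emph{type} of $[x,y]$. They do not depend on the sector, they are invariant under type-preserving automorphisms, and $a(y,x)=b(x,y)$. The segment $[x,y]$ is \emph{regular} if $a,b>0$. This happens exactly when all sectors based at $x$ and containing $y$ have the same germ, which we then denote by $\Sigma_x(y)$. Set
\[
D(x,y)=\frac{2a(x,y)+b(x,y)}3,\qquad \rho(x,y)=D(x,y)+D(y,x).
\]
Then $\rho=a+b\ge d$, and $\rho$ is additive along geodesics. Every statement below has a \emph{dual}, obtained by exchanging $\cP$ with $\cL$, $a$ with $b$, and $D(x,y)$ with $D(y,x)$.

\subsection{Busemann functions}

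For a vertex $v$, let $\beta_v$ be $\frac23$ times a Busemann function of $v$, so that $\beta_v(x+tv)=\beta_v(x)-\frac23t$. It is well defined up to a constant, convex and $\frac23$-Lipschitz, and it is affine on each apartment whose boundary contains $v$. By \ref{B3}, the initial slope of $\beta_v$ along a unit speed geodesic $\gamma$ issuing from $x$ is therefore
\begin{equation}\label{eq:slope}
-\tfrac23\cos\angle_x(\gamma,v).
\end{equation}

\begin{lem}\label{lem:D}
Let $y\in Q(x,\{p,\ell\})$. Then $\beta_q(x)-\beta_q(y)\le D(x,y)$ for all $q\in\cP$, with equality for $q=p$. Dually, $\beta_\ell(x)-\beta_\ell(y)=D(y,x)$.
\end{lem}

\begin{proof}
The equalities are computed in the sector, whose angle is $\pi/3$. The segment $[x,y]$ makes an angle at most $\pi/3$ with $p$ at $x$, and $\angle_x(p,q)$ is $0$ or $2\pi/3$. So its angle with $q$ is at least its angle with $p$. By \eqref{eq:slope}, the convex function $\beta_q$ starts along $[x,y]$ with a slope at least that of the affine function $\beta_p$.
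\end{proof}

Thus $D(x,y)=\max_{q\in\cP}(\beta_q(x)-\beta_q(y))$, and $D$ satisfies the triangle inequality. Define the \emph{cancellation}
\[
\delta(x,y,z)=\rho(x,y)+\rho(y,z)-\rho(x,z).
\]
It is the sum of the two non-negative defects in the triangle inequalities for $D$ along $x,y,z$ and along $z,y,x$. Since $a(x,z)=2D(x,z)-D(z,x)$, we get
\begin{align}
D(x,z)&\ge D(x,y)+D(y,z)-\delta(x,y,z),\label{eq:Dadd}\\
a(x,z)&\ge a(x,y)+a(y,z)-2\delta(x,y,z).\label{eq:aadd}
\end{align}

\subsection{The projective plane at infinity}

Let $v,w$ be vertices. Put $\kappa=\frac23$ if they have the same type and $\kappa=\frac13$ otherwise. By \eqref{eq:slope} and the list of possible angles, the right derivative of the convex function $t\mapsto\beta_w(x+tv)$ can only take the values $-\kappa$ and $1-\kappa$. Hence there is a unique $(v|w)_x\in[0,\infty]$ such that
\begin{equation}\label{eq:key}
\beta_w(x+tv)=\beta_w(x)-\kappa t+\max\{0,\,t-(v|w)_x\}\qquad(t\ge0).
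\end{equation}
Note that $(v|w)_x>0$ if and only if the directions of $v$ and $w$ at $x$ are equal or incident. We fix a base point $o\in X$ and write $(v|w)=(v|w)_o$.

\begin{lem}\label{lem:prod}
Let $v,w$ be vertices and $x,y\in X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v,w$ have the same type, $(v|w)_x$ is the length of $[x,v)\cap[x,w)$. Otherwise $(v|w)_x=(\beta_v+\beta_w)(x)-\inf_X(\beta_v+\beta_w)$. In both cases $(v|w)_x=(w|v)_x$.
\item If $v'$ has the type of $v$, then $(v|w)\ge\min\{(v|v'),(v'|w)\}$.
\item $(v|w)_x\le (v|w)_y+2d(x,y)$.
\item If the vertices $w_k$ all have the same type and $(w_j|w_k)\to\infty$ as $j,k\to\infty$, then $(w_k|w_\infty)\to\infty$ for some vertex $w_\infty$ of that type.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \ref{B3}, two rays making an angle $0$ share an initial segment. So for equal types, the slope in \eqref{eq:key} changes when the two rays separate. For different types, put $T=(v|w)_x$. By \eqref{eq:key}, the function $\beta_v+\beta_w$ decreases by $\min\{t,T\}$ between $x$ and $x+tv$. This settles the case $T=\infty$. If $T<\infty$, then $v$ and $w$ make an angle $\pi$ at $x+Tv$. By \eqref{eq:slope}, all initial slopes of the convex function $\beta_v+\beta_w$ at that point are non-negative, so it attains its minimum there.

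(ii) We have $(v|w)\ge t$ if and only if $\beta_w(o+tv)=\beta_w(o)-\kappa t$, and $o+tv=o+tv'$ for $t\le(v|v')$.

(iii) Since $d(x+tv,y+tv)\le d(x,y)$, formula \eqref{eq:key} shows that the function $x\mapsto\max\{0,t-(v|w)_x\}$ is $\frac43$-Lipschitz for every $t$. Take $t$ large.

(iv) The rays $[o,w_k)$ eventually agree on each bounded interval, so they converge to a ray of $X$. By \ref{B1} this ray lies in a sector. As it starts like $[o,w_k)$ for large $k$, it ends at a vertex of the same type.
\end{proof}

The next lemma is a metric form of the fact that two points lie on only one line.

\begin{lem}\label{lem:plane}
Let $v\ne v'$ be vertices of the same type, and let $u$ be the vertex incident with both. For every vertex $w$ of the type of $u$,
\[
\min\{(v|w),(v'|w)\}\le 6\big((v|v')+(u|w)\big).
\]
\end{lem}

\begin{proof}
We may assume $u\neq w$. Let $s=(v|v')$ and $y=o+sv$, then $r=(u|w)_y$ and $z=y+ru$. Thus $(v|v')_y=0$ and $(u|w)_z=0$, and $r\le(u|w)+2s$. The function $\beta_{v'}$ has slope $-\frac13$ along every ray towards $u$, and $z+tv=(y+tv)+ru$. Therefore
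\[
\beta_{v'}(z+tv)-\beta_{v'}(z)=\beta_{v'}(y+tv)-\beta_{v'}(y),
\]
and \eqref{eq:key} gives $(v|v')_z=0$. In the projective plane $\Sigma_z$, the directions of $v$ and $v'$ are thus distinct and incident with that of $u$, which differs from that of $w$. So one of them, say that of $v$, is not incident with that of $w$. Then $(v|w)_z=0$, whence $(v|w)\le2(s+r)\le 6s+2(u|w)$.
\end{proof}

The last lemma of this section expresses contraction on the plane at infinity.

\begin{lem}\label{lem:contract}
Let $y\in Q(x,\{p^+,\ell^+\})$ and $x\in Q(y,\{p^-,\ell^-\})$. For every $q\in\cP$,
\[
a(x,y)-(q|p^+)_x\ \le\ D(x,y)-\big(\beta_q(x)-\beta_q(y)\big)\ \le\ (q|\ell^-)_y .
\]
\end{lem}

\begin{proof}
Write $a=a(x,y)$, $b=b(x,y)$ and $z=x+ap^+$, so that $y=z+b\ell^+$. By \eqref{eq:key} and Lemma~\ref{lem:D},
\[
\beta_q(x)-\beta_q(z)\le\tfrac23a-\big(a-(q|p^+)_x\big),\qquad
\beta_q(z)-\beta_q(y)\le\tfrac13b .
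\]
Adding these gives the first inequality. Next, $D(x,y)=\beta_{\ell^-}(y)-\beta_{\ell^-}(x)$ by Lemma~\ref{lem:D}. So the middle term equals $(\beta_q+\beta_{\ell^-})(y)-(\beta_q+\beta_{\ell^-})(x)$, which is at most $(q|\ell^-)_y$ by Lemma~\ref{lem:prod}(i).
\end{proof}

\section{Random walks}

\subsection{Generalities}

From now on $G$ and $\mu$ are as in Theorem~\ref{thm:main}. The law of $Z_n$ is denoted by $\mu_n$. The inverse $Z_n^{-1}$ has the law of the $n$-th step of the walk driven by $\check\mu(g)=\mu(g^{-1})$, which is also admissible. For $g,h\in G$ we write $a(g)=a(o,go)$, $b(g)=b(o,go)$, and
\[
|g|=\rho(o,go),\qquad \delta(g,h)=\delta(o,go,gho)=|g|+|h|-|gh| .
\]
By Lemma~\ref{lem:prod}(iii), all vertices $v,w$ satisfy
\begin{equation}\label{eq:lip}
(gv|gw)\ge(v|w)-2|g| .
\end{equation}
A finite-index subgroup of $G$ still acts non-elementarily. Since $|g|=a(g)+a(g^{-1})$, the function $a$ is unbounded on every such subgroup.

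\subsection{Orbits at infinity}

Orbits of vertices are infinite by assumption. We need a uniform version of this fact.

\begin{lem}\label{lem:spread}
For every $N$ there are a finite set $F\subset G$ and $R>0$ with the following property. For every vertex $v$, there are $g_1,\dots,g_N\in F$ such that $(g_iv|g_jv)<R$ whenever $i\ne j$.
\end{lem}

\begin{proof}
Suppose this fails for $N$. Exhaust $G$ by finite sets $F_1\subset F_2\subset\cdots$, and let $v_n$ be a vertex violating the property for $F=F_n$ and $R=n$. By duality, after passing to a subsequence, we may assume that all $v_n$ lie in $\cP$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, and let
\[
H=\{h\in G:\ \lim\nolimits_\omega(hv_n|v_n)=\infty\}.
\]
This is a subgroup, by Lemma~\ref{lem:prod}(ii) and \eqref{eq:lip}. If $g_1,\dots,g_N$ were in distinct left cosets of $H$, the limits $\lim_\omega(g_iv_n|g_jv_n)$, $i\ne j$, would be finite, contrary to the choice of $v_n$. So $H$ has finite index. We reach a contradiction by showing that $H$ fixes a vertex.

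For a vertex $w$, set $\varphi(w)=\lim_\omega(v_n|w)\in[0,\infty]$. Let $h\in H$. By Lemma~\ref{lem:prod}(ii) we also have $\varphi(w)=\lim_\omega(hv_n|w)$, and so $\varphi(hw)\ge\varphi(w)-2|h|$. Lemma~\ref{lem:contract}, applied to $x=o$, $y=ho$ and $q=hv_n$, gives
\[
a(h)\le(hv_n|p^+)+(v_n|h^{-1}\ell^-),
\]
where $p^+$ and $\ell^-$ depend only on $h$. Hence $a(h)\le\varphi(p^+)+\varphi(h^{-1}\ell^-)$, and $\varphi$ is unbounded. There are two cases.
\begin{itemize}
\item The function $\varphi$ is unbounded on $\cP$. By Lemma~\ref{lem:prod}(ii), all $w,w'\in\cP$ satisfy $\min\{\varphi(w),\varphi(w')\}\le(w|w')$.
\item The function $\varphi$ is bounded on $\cP$, say by $K$, and unbounded on $\cL$. By Lemma~\ref{lem:plane}, all $w,w'\in\cL$ satisfy $\min\{\varphi(w),\varphi(w')\}\le6((w|w')+K)$.
\end{itemize}
Choose vertices $w_k$ with $\varphi(w_k)\to\infty$, in $\cP$ in the first case and in $\cL$ in the second. Then $(w_j|w_k)\to\infty$, so Lemma~\ref{lem:prod}(iv) provides a limit $w_\infty$. For $h\in H$ we have $\varphi(hw_k)\to\infty$ too, so $(w_k|hw_k)\to\infty$. As $(w_\infty|w_k)$ and $(hw_k|hw_\infty)$ also tend to infinity, $(w_\infty|hw_\infty)=\infty$. Thus $hw_\infty=w_\infty$.
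\end{proof}

\subsection{Non-concentration}

\begin{lem}\label{lem:same}
For every $\varepsilon>0$ there are $m$ and $R>0$ such that $\PP\big((Z_mv|w)\ge R\big)\le\varepsilon$ for all vertices $v,w$ of the same type.
\end{lem}

\begin{proof}
Let $f(n,R)$ be the supremum of $\PP((Z_nv|w)\ge R)$ over such pairs $v,w$. It is non-increasing in $R$. We must show that $\alpha=\inf_{n,R}f(n,R)$ is zero.

We first deal with periodicity. Choose $r\ge1$ with $\mu_r(1)>0$. The sets $\supp\mu_{rj}$ increase with $j$. Their union $G_0$ is closed under products and contains all $r$-th powers, so it is a subgroup. It has finite index, because $G=\bigcup_{0\le i<r}G_0s^{-i}$ for any $s\in\supp\mu$.

Fix $N$, and let $F$ and $R_0$ be given by Lemma~\ref{lem:spread} for $G_0$. There are $k$ and $c>0$ such that $\mu_k(g^{-1})\ge c$ for all $g\in F$. Let $R\ge R_0$, let $v,w$ have the same type, and let $g_1,\dots,g_N\in F$ be the elements associated with $w$. By Lemma~\ref{lem:prod}(ii), the $N$ events $(Z_nv|g_iw)\ge R$ are disjoint, so one of them has probability at most $1/N$. Conditioning on the first $k$ steps and using \eqref{eq:lip}, we get for every $L>0$
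\begin{align*}
\PP\big((Z_{k+n}v|w)\ge R+2L\big)
&\le\sum_{g\in G}\mu_k(g)\,\PP\big((Z_nv|g^{-1}w)\ge R\big)+\PP(|Z_k|>L)\\
&\le(1-c)f(n,R)+\frac cN+\PP(|Z_k|>L).
\end{align*}
The last line does not depend on $v,w$, so it is at least $\alpha$. Let $L\to\infty$, and then take the infimum over $n$ and $R$. This gives $\alpha\le(1-c)\alpha+c/N$, that is, $\alpha\le1/N$.
\end{proof}

\begin{prop}\label{prop:incidence}
For every $\varepsilon>0$ there are $m$ and $R$ such that $\PP\big((Z_mv|w)\ge R\big)\le\varepsilon$ for all vertices $v,w$ of different types.
\end{prop}

\begin{proof}
Let $\eta>0$. Apply Lemma~\ref{lem:same} with $\eta$ to $\mu$ and to $\check\mu$, obtaining times $m_1$ and $m_2$ and a common constant $R$. Let $h,g_1,g_2$ be independent, with $h$ of law $\mu_{m_1}$ and $g_1,g_2$ of law $\mu_{m_2}$. Put $w_i=g_i^{-1}w$, and let $E_i$ be the event $(hv|w_i)\ge12R$. Given $h$, the events $E_1,E_2$ are independent and equally likely. So $\PP(E_1)^2\le\PP(E_1\cap E_2)$ by the Cauchy--Schwarz inequality.

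On $E_1\cap E_2$, Lemma~\ref{lem:plane} leaves two possibilities. Either $(w_1|w_2)\ge R$, or $w_1\ne w_2$ and $(hv|u)\ge R$, where $u$ is the vertex incident with $w_1$ and $w_2$. Conditioning on $g_2$ in the first case and on $(g_1,g_2)$ in the second, we see that each has probability at most $\eta$. Hence $\PP(E_1)\le\sqrt{2\eta}$. The product $g_1h$ has law $\mu_{m_1+m_2}$, and by \eqref{eq:lip}
\[
\PP\big((g_1hv|w)\ge12R+2L\big)\le\sqrt{2\eta}+\PP(|g_1|>L).
\]
Take $\eta$ small, then $L$ large.
\end{proof}

\subsection{Cancellation and regularity}

\begin{prop}\label{prop:cancel}
For every $\varepsilon>0$ there are $m$ and $R\ge 0$ such that, for all $g,h\in G$ and $n\ge m$,
\[
\PP\big(\delta(gZ_m,h)>R\big)\le\varepsilon
\qquad\text{and}\qquad
\PP\big(\delta(g,Z_n)>R\big)\le\varepsilon .
\]
\end{prop}

\begin{proof}
Let $x=g^{-1}o$ and $y=ho$. Choose chambers with $x\in Q(o,\{p^-,\ell^-\})$ and $y\in Q(o,\{p,\ell\})$. Let $s\in G$ and $q=sp$. Lemma~\ref{lem:contract} for the segment $[x,o]$, and Lemma~\ref{lem:D}, give
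\begin{align*}
\beta_q(x)-\beta_q(o)&\ge D(x,o)-(sp|\ell^-),\\
\beta_q(o)-\beta_q(so)&\ge-D(so,o),\\
\beta_q(so)-\beta_q(sy)&=D(o,y).
\end{align*}
By Lemma~\ref{lem:D} again, $D(x,sy)\ge D(x,o)+D(o,y)-D(so,o)-(sp|\ell^-)$. Adding the dual inequality and using $\rho(x,sy)=|gsh|$, we obtain
\[
|g|+|s|+|h|-|gsh|\ \le\ 2|s|+(sp|\ell^-)+(s\ell|p^-).
\]
Now take $s=Z_m$, with $m$ given by Proposition~\ref{prop:incidence} for $\varepsilon/3$. There is $R$, independent of $g$ and $h$, such that the right side is at most $R$ with probability at least $1-\varepsilon$. The left side bounds both $\delta(gs,h)$ and $\delta(g,sh)$ from above. The first bound is the first claim. The second claim follows from the second bound by conditioning on $h=Z_m^{-1}Z_n$, which is independent of $Z_m$.
\end{proof}

\begin{prop}\label{prop:regular}
Both $a(Z_n)$ and $b(Z_n)$ tend to infinity in probability.
\end{prop}

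\begin{proof}
By duality it suffices to treat $a$. Fix $T>0$ and $0<\varepsilon\le\frac12$, and take $m,R$ from Proposition~\ref{prop:cancel}. Choose $h\in G$ with $a(h)\ge T+4R$, and $k$ with $\mu_k(h)>0$. By \eqref{eq:aadd}, for every $g\in G$ we have $a(gZ_mh)\ge T+2R$ with probability at least $\frac12$. So, from any position, the walk is in the set $\{a\ge T+2R\}$ after $m+k$ further steps with probability at least $\mu_k(h)/2$. The first time $\tau$ at which it visits this set is therefore almost surely finite.

Condition on $\tau=j\le n-m$ and on $Z_j$. Then $Z_j^{-1}Z_n$ has law $\mu_{n-j}$, so $\delta(Z_j,Z_j^{-1}Z_n)\le R$ with probability at least $1-\varepsilon$. In that case $a(Z_n)\ge T$ by \eqref{eq:aadd}. Hence
\[
\PP(a(Z_n)<T)\le\varepsilon+\PP(\tau>n-m),
\]
and the last term tends to $0$.
\end{proof}

\section{Hyperbolic elements}

\subsection{A criterion for strong regularity}

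\begin{lem}\label{lem:germ}
If $a(x,y)$ and $b(x,y)$ both exceed $\delta(x,y,z)$, then $[x,z]$ is regular and $\Sigma_x(z)=\Sigma_x(y)$.
\end{lem}

\begin{proof}
Let $y\in Q(x,\{p^+,\ell^+\})$, and let $Q(x,\{q,\ell\})$ be any sector containing $z$. By Lemma~\ref{lem:D} and \eqref{eq:Dadd},
\[
\beta_q(x)-\beta_q(y)\ge D(x,z)-D(y,z)\ge D(x,y)-\delta(x,y,z).
\]
Lemma~\ref{lem:contract} then gives $(q|p^+)_x\ge a(x,y)-\delta(x,y,z)>0$. Dually, $(\ell|\ell^+)_x>0$. So every sector based at $x$ and containing $z$ has germ $\Sigma_x(y)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $s_1,\dots,s_k\in G$, with indices read modulo $k$, and let $R\ge0$. Suppose that for all $i$,
\[
a(s_i)>2R,\qquad b(s_i)>2R,\qquad \delta(s_i,s_{i+1})\le R .
\]
Then $g=s_1\cdots s_k$ is strongly regular hyperbolic.
\end{prop}

\begin{proof}
Define $(x_i)_{i\in\mathbb Z}$ by $x_i=s_1\cdots s_io$ for $0\le i\le k$ and $x_{i+k}=gx_i$. Let $y_i$ be the midpoint of $[x_{i-1},x_i]$. Both coordinates of each half of this segment exceed $R$. Since $\rho$ satisfies the triangle inequality and is additive along geodesics,
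\[
\delta(y_i,x_i,y_{i+1})\le\delta(x_{i-1},x_i,x_{i+1})=\delta(s_i,s_{i+1})\le R .
\]
By Lemma~\ref{lem:germ}, applied from both ends, each $[y_i,y_{i+1}]$ is regular, and
\[
\Sigma_{y_i}(y_{i+1})=\Sigma_{y_i}(x_i),\qquad
\Sigma_{y_i}(y_{i-1})=\Sigma_{y_i}(x_{i-1}).
\]
These two germs are opposite, because $y_i$ is interior to the regular segment $[x_{i-1},x_i]$.

Whenever $\Sigma_y(x)$ and $\Sigma_y(z)$ are opposite, \ref{B3} places $x$ and $z$ in opposite sectors at $y$ of one apartment. Types then add, so $\delta(x,y,z)=0$. By Lemma~\ref{lem:germ}, $[x,z]$ is regular, $\Sigma_x(z)=\Sigma_x(y)$ and $\Sigma_z(x)=\Sigma_z(y)$. Applying this to $y_i,y_j,y_{j+1}$, we find by induction on $j-i$ that for all $i<j$ the segment $[y_i,y_j]$ is regular, with
\[
\Sigma_{y_i}(y_j)=\Sigma_{y_i}(y_{i+1}),\qquad
\Sigma_{y_j}(y_i)=\Sigma_{y_j}(y_{j-1}).
\]

In particular, for $y=y_0$, the points $g^{-1}y=y_{-k}$ and $gy=y_k$ lie in the interiors of opposite sectors at $y$ of one apartment. In that apartment, the vectors from $g^{-1}y$ to $y$ and from $y$ to $gy$ belong to the same Weyl chamber and have the same type, so they are equal. Hence $\bigcup_{j\in\mathbb Z}g^j[y,gy]$ is a local geodesic, and thus an axis of $g$ \cite[II.1.4, II.6.8]{BH}.

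This axis is regular, so its ends are interior to chambers $C^\pm$. All axes of $g$ have these same ends. At any point $x$ of an axis, the germs of $Q(x,C^\pm)$ are opposite. By \ref{B3} and \ref{B1}, all axes therefore lie in the unique apartment $A$ whose boundary contains $C^\pm$. As $g$ preserves types and fixes $C^\pm$, it acts on $A$ as a translation. So $\Min(g)=A$, and the axes, being regular, cross all walls of $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $Z_n=uv$, where $u$ is the product of the first $\lfloor n/2\rfloor$ steps and $v$ is the product of the others. Fix $\varepsilon>0$ and take $m,R$ from Proposition~\ref{prop:cancel}. Since $u$ and $v$ are independent, for $n\ge2m$ each of the inequalities $\delta(u,v)\le R$ and $\delta(v,u)\le R$ holds with probability at least $1-\varepsilon$. By Proposition~\ref{prop:regular}, the four numbers $a(u),b(u),a(v),b(v)$ exceed $2R$ with probability tending to $1$. Proposition~\ref{prop:criterion} now gives
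\[
\liminf_{n\to\infty}\PP\big(Z_n\text{ is strongly regular hyperbolic}\big)\ge1-2\varepsilon ,
\]
and $\varepsilon$ was arbitrary.\qed

\subsection{Tits alternative}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Cut each walk into halves as above, $Z_n^j=u_jv_j$. Call the $4k$ random elements $u_j^{\pm1},v_j^{\pm1}$ \emph{letters}. Each letter has the law of the $\mu$-walk or of the $\check\mu$-walk at a time at least $\lfloor n/2\rfloor$. Two letters are independent unless they come from the same half of the same walk.

Fix $\varepsilon>0$, and choose $m,R$ so that the second estimate of Proposition~\ref{prop:cancel} holds for both $\mu$ and $\check\mu$. Together with Proposition~\ref{prop:regular}, it shows that the following holds with probability at least $1-16k^2\varepsilon-o(1)$: every letter $s$ satisfies $a(s),b(s)>2R$, and $\delta(s,s')\le R$ for all letters $s,s'$ coming from different halves.

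Take a non-empty cyclically reduced word in $Z_n^1,\dots,Z_n^k$ and spell it in letters. Cyclically consecutive letters come from different halves. So on the event above, Proposition~\ref{prop:criterion} shows that the word is strongly regular hyperbolic, and in particular non-trivial. Every non-empty reduced word is conjugate to such a word, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tits}]
The elements of $G$ which preserve $\cP$ and $\cL$ form a subgroup of index at most $2$, which still acts non-elementarily. Being countable, it carries a probability measure of full support. Apply Theorem~\ref{thm:free} with $k=2$.
\end{proof}

\end{document}
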